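# Orbital stability without scaling for the quintic focusing NLS–Szegő equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the traveling waves of $i\partial_tu+\partial_x^2u+\Pi(|u|^4u)=0$ given by the ground states of Sun's Gagliardo–Nirenberg functionals $I_\gamma$, $\gamma\ge0$, on the Hardy space. Their orbital stability was known for $\gamma=2$. For other $\gamma$, it was known only up to a change of scale and of ground state. We prove that for every $\gamma\ge0$, every ground state is orbitally stable modulo phase and translation alone. Up to symmetries, there are always finitely many ground states, and there is exactly one for all but finitely many $\gamma$. We also show that a traveling wave of mass $m$ exists if and only if $m$ exceeds the mass of the ground state of the usual quintic Schrödinger equation. That mass is therefore an upper bound for the scattering threshold.

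**Keywords.** NLS–Szegő equation, orbital stability, uniqueness of ground states, scattering threshold

## 1 Introduction

Let $\Pi$ be the orthogonal projector of $L^2(\mathbb R)$ onto nonnegative frequencies, let $H^1_+=\Pi H^1(\mathbb R)$, and let $D=-i\partial_x$. This paper concerns the equation
$$i\partial_tu+\partial_x^2u=-\Pi(|u|^4u),\qquad u(0)=u_0\in H^1_+.\tag{1.1}$$
We write
$$M(f)=\|f\|_{L^2}^2,\quad P(f)=\langle Df,f\rangle,\quad K(f)=\|\partial_xf\|_{L^2}^2,\quad S(f)=\|f\|_{L^6}^6 .$$
On $H^1_+\setminus\{0\}$ one has $0<P^2\le KM$ and $S\lesssim P^2M$. Equation (1.1) is globally well-posed in $H^1_+$ and conserves $M$, $P$ and $E=K/2-S/6$ (Sun [11, Theorem 1.3]).

A traveling wave is a solution $e^{i\omega t}Q(x+ct)$ with $Q\in H^1_+\setminus\{0\}$ and $\omega,c\in\mathbb R$. Its profile solves
$$(D^2+cD+\omega)Q=\Pi(|Q|^4Q).\tag{1.2}$$

**Definition 1.1.** A set $\mathcal O\subset H^1_+$ is *stable* if for every $\varepsilon>0$ there is $\delta>0$ such that $\operatorname{dist}_{H^1}(u_0,\mathcal O)<\delta$ implies $\sup_{t\in\mathbb R}\operatorname{dist}_{H^1}(u(t),\mathcal O)<\varepsilon$. A profile $Q$ is *orbitally stable* if its orbit $\{e^{i\alpha}Q(\cdot-y):\alpha,y\in\mathbb R\}$ is stable.

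Sun obtained traveling waves from the variational problem
$$J(\gamma)=\inf_{f\in H^1_+\setminus\{0\}}I_\gamma(f),\qquad I_\gamma=\frac{KM^2+\gamma P^2M}{S},$$
with $\gamma\geq0$. We shall also use it for $-1<\gamma<0$. The functional is invariant under $f\mapsto\lambda e^{i\alpha}f(\mu\,\cdot+y)$ with $\lambda,\mu>0$, and we call functions related in this way *equivalent*. A *ground state* is a minimizer with $M^2=3J(\gamma)$. Its Euler–Lagrange equation is (1.2), with
$$c=\frac{2\gamma P}{M},\qquad \omega=\frac{2KM+\gamma P^2}{M^2}.\tag{1.3}$$

The main stability result of [11], Theorem 1.6, states that for $\gamma\geq 0$ a solution starting near a ground state stays near the set of all ground states whose $L^6$ norm lies within a fixed factor of the initial one. This allows both the scale and the shape of the wave to drift. Orbital stability is proved there for $\gamma=2$, using the explicit classification [11, Proposition 1.7]: $J(2)=8\pi^2/3$, and every minimizer is equivalent to $(x+i)^{-1}$. Our first result covers the whole range considered in [11].

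**Theorem 1.2.** *For every $\gamma\ge0$, every ground state of $I_\gamma$ is orbitally stable.*

The obstacle identified in [11, Section 4.2] is the uniqueness of ground states, which is left open there. We prove the following.

**Theorem 1.3.**

(i) *For every $\gamma\ge0$, two minimizers of $I_\gamma$ with the same ratio $P^2/(KM)$ are equivalent.*

(ii) *For every $\gamma\ge0$, the minimizers of $I_\gamma$ form finitely many equivalence classes.*

(iii) *There is a finite set $\Sigma$ such that, for every $\gamma\in[0,\infty)\setminus\Sigma$, the minimizer of $I_\gamma$ is unique up to equivalence.*

We do not prove that $\Sigma$ is empty. Theorem 1.2 has no exceptional values.

Next we compare (1.1) with the unfiltered quintic equation, whose ground state $R(x)=3^{1/4}(\cosh 2x)^{-1/2}$ has mass $M(R)=\sqrt3\,\pi/2$. For that equation, the scattering threshold is $\|R\|_{L^2}$ (Dodson [6]). For a ground state $Q$ of $I_\gamma$, let $\mathcal M(Q)$ be the set of ground states of $I_\gamma$ with momentum $P(Q)$.

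**Theorem 1.4.** *Equation (1.1) has a traveling wave of mass $m$ if and only if $m>M(R)$. Each such $m$ is the mass of the ground states of $I_\gamma$ for exactly one $\gamma>-1$. For all these ground states $Q$, the set $\mathcal M(Q)$ is stable.*

Let $\rho_*$ be the supremum of the numbers $\rho$ such that all solutions with $u_0\in\Pi L^2$ and $\|u_0\|_{L^2}<\rho$ scatter in $L^2$ in both time directions. By [11, Corollary 1.10], $\rho_*$ is smaller than $(3J(0))^{1/4}$, a number that exceeds $\|R\|_{L^2}$. Whether $\rho_*=\|R\|_{L^2}$ is left open there. We obtain one of the two inequalities.

**Corollary 1.5.** $\rho_*\le\|R\|_{L^2}$.

Equation (1.2) is nonlocal and its solutions are complex valued, so the oscillation theory of Frank–Lenzmann [7] does not apply directly. We work instead with the Fourier transform of a ground state, which is positive up to symmetries (see [11, Proposition 4.4] and Bugiera–Lenzmann–Schikorra–Sok [4]). The use of Fourier positivity to obtain spectral information goes back at least to Albert [1].

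Our main observation is that, on functions vanishing at $\xi=0$, the derivative $\partial_\xi$ intertwines the potential terms of the two linearized operators, and one of these operators is nonnegative. By convexity, the resulting inequality also applies to the difference of two solutions. It gives rigidity at once when $c^2\ge\omega$. For smaller speeds we combine it with a weighted version of the Cauchy–Schwarz argument of Gérard–Grellier [8], Pocovnicu [10] and Sun [11]. We then use analyticity to count ground states, as Lewin–Rota Nodari [9] and Wu–Wu [13] do for local equations, and we deduce stability by the method of Cazenave–Lions [5].

Section 2 collects the basic properties of ground states, and Section 3 contains the rigidity argument. Theorem 1.3 is proved in Section 4 and the remaining results in Section 5. The appendices contain a decay estimate and the questions left open.

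## 2 Ground states

We use the unitary Fourier transform and denote its inverse by $h\mapsto\check h$. Functions on $[0,\infty)$ are extended by zero, but their derivatives and their values at $0$ are taken within $[0,\infty)$. The symbol $\|\cdot\|$ denotes the $L^2$ norm.

**Lemma 2.1.** *Let $\gamma>-1$. Suppose that $I_\gamma(f_n)\to J(\gamma)$ and that $M(f_n)$ and $S(f_n)$ are bounded above and away from zero. Then, up to translations and a subsequence, $f_n$ converges in $H^1$ to a minimizer.*

*Proof.* After rescaling, assume $M(f_n)=S(f_n)=1$. For $\gamma\ge0$, the statement is [11, Theorem 1.4]. For $\gamma<0$, we have
$$K+\gamma P^2/M=\min_{b\in\mathbb R}q_b,\qquad q_b(f)=(1+\gamma)K(f)+|\gamma|\,\|(D-b)f\|^2 ,$$
and the minimum is attained at $b=P/M$. Thus $f_n$ is bounded in $H^1$, and we may assume $P(f_n)\to b$, so that $q_b(f_n)\to J=J(\gamma)>0$.

Since $\|f_n\|_{L^\infty}\ge1$, after translations $f_n\rightharpoonup f\ne0$. Put $r_n=f_n-f$. The Brezis–Lieb lemma [3] and the inequality $JS\le q_bM^2$ give
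$$J\le q_b(f)M(f)^2+q_b(r_n)M(r_n)^2+o(1)\le J\max\{M(f),1-M(f)\}^2+o(1).$$
Hence $M(f)=1$, and then $S(f)=1$ by interpolation. So $q_b(f)\ge J$ and $q_b(r_n)\to0$. ∎

**Lemma 2.2.** *Let $A(\xi)=\epsilon\xi^2+c\xi+\omega$ have real coefficients. Let $Q\in H^1_+$ solve $A(D)Q=\Pi(|Q|^4Q)$, and put $h=\hat Q$. Then*
$$\int A|h|^2=S,\qquad\int\xi A'|h|^2=\tfrac23S.\tag{2.1}$$
*If $\omega\neq0$, then also*
$$\int A'|h|^2=\omega|h(0)|^2.\tag{2.2}$$

*Proof.* The first identity follows by testing with $Q$. Put $F=|Q|^4Q$. Then $\hat F$ is bounded and continuous, and it equals $Ah$ on $(0,\infty)$. For $j=0,1$ and $a>0$, put $k_j=\xi^jh$ and
$$R_j(a)=\frac1a\operatorname{Re}\int_{\mathbb R}\hat F(\xi)\,\overline{\big(k_j(\xi-a)-k_j(\xi+a)\big)}\,d\xi .$$
By Plancherel's formula, $R_0(a)=0$ and $R_1(a)=-\frac13\int\cos(ax)|Q|^6dx$. On the other hand,
$$R_j(a)=\operatorname{Re}\int_0^\infty\frac{\xi^jA(\xi+a)-(\xi+a)^jA(\xi)}a\,h(\xi+a)\overline{h(\xi)}\,d\xi-\frac1a\operatorname{Re}\int_0^a\hat F(\xi-a)\,\xi^j\,\overline{h(\xi)}\,d\xi .$$
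Let $a\to0$. For $j=1$ the last term vanishes in the limit, so $\int(\xi A'-A)|h|^2=-S/3$. For $j=0$ we obtain (2.2), because $h=\hat F/A$ is continuous at $0$. ∎

Let $X$ be the space of real functions $h$ on $[0,\infty)$ with $(1+\xi)h\in L^2$. We write $M(h)$ for $M(\check h)$, and likewise for the other functionals. With $\tilde h(\xi)=h(-\xi)$, the nonlinearity becomes
$$N(h)=(2\pi)^{-2}\,h*h*h*\tilde h*\tilde h\,\big|_{[0,\infty)} .$$
This is a continuous polynomial map from $X$ to $X$. Until the end of Section 4, $A$ denotes a symbol
$$A(\xi)=\epsilon\xi^2+c\xi+1,\qquad \epsilon,c\ge0,\quad\epsilon+c>0 .$$

A *positive solution* is a nonzero $h\in X$ with $h\ge0$ and $Ah=N(h)$. Such an $h$ is continuous. If it is positive on $(a-r,a+r)\subset(0,\infty)$, the equation makes it positive on $(a-5r,a+5r)\cap[0,\infty)$. By iteration, $h>0$ on $[0,\infty)$.

For $\gamma\ge0$, let $\mathcal G_\gamma$ be the set of nonnegative $h\in X$ such that $\check h$ is a ground state with $\omega=1$. These are positive solutions with $\epsilon=1$. By (1.3), they satisfy
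$$c=\frac{2\gamma P}M,\qquad 2KM+\gamma P^2=M^2,\qquad S=\frac32\Big(M+\frac{\gamma P^2}M\Big).\tag{2.3}$$
Testing $I_\gamma$ with $(x+i)^{-1}$ gives
$$M^2=3J(\gamma)\le2\pi^2(2+\gamma).\tag{2.4}$$

**Lemma 2.3.** *For $\gamma\geq0$, each equivalence class of minimizers contains exactly one function $\check h$ with $h\in\mathcal G_\gamma$. If $0\le\gamma_n\to\gamma$ and $h_n\in\mathcal G_{\gamma_n}$, then a subsequence of $h_n$ converges in $X$ to an element of $\mathcal G_\gamma$.*

*Proof.* The first assertion is essentially [11, Proposition 4.4], and we recall the argument. The conditions on $M$ and $\omega$ fix the two scaling parameters. Let $Q$ be so normalized, and put $h=|\hat Q|$. Then $\check h$ has the same $M,P,K$ as $Q$, and $|\hat Q*\hat Q*\hat Q|\le h*h*h$. Hence $h\in\mathcal G_\gamma$, and this inequality is an equality.

Since $\hat Q$ is continuous and $h>0$, we can write $\hat Q=he^{i\alpha}$ with $\alpha$ continuous. Equality forces $\alpha(\xi_1)+\alpha(\xi_2)+\alpha(\xi_3)$ to depend only on $\xi_1+\xi_2+\xi_3$. So $\alpha$ is affine, and it is removed by a unique phase factor and translation.

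For the second assertion, $I_{\gamma_n}/I_\gamma\to1$ uniformly, and $\frac32M\le S\le3M$ by (2.3). We apply Lemma 2.1 and take moduli of Fourier transforms. ∎

## 3 Rigidity of positive solutions

### 3.1 The linearized operators

For $f\in X$, define bounded symmetric operators on the real space $L^2(0,\infty)$ by
$$W_\pm[f]k(\xi)=\int_0^\infty\big(3v(\xi-\eta)\pm2w(\xi+\eta)\big)k(\eta)\,d\eta,$$
where $v=(2\pi)^{-2}f*f*\tilde f*\tilde f$ and $w=(2\pi)^{-2}f*f*f*\tilde f$ belong to $L^1(\mathbb R)$. Then $W_+[f]=N'(f)$, and
$$\langle W_-[f]k,k\rangle=\tfrac16\,\partial_t^2\big|_{t=0}\,S(\check f+it\check k).\tag{3.1}$$
We shall twice use the identity
$$|z|^6=C\int_0^{2\pi}\big(\operatorname{Re}(e^{i\alpha}z)\big)^6d\alpha,\qquad z\in\mathbb C,\tag{3.2}$$
where $C>0$ is an absolute constant.

**Lemma 3.1.**

(a) *For fixed $k$, the function $f\mapsto\langle W_-[f]k,k\rangle$ is nonnegative and convex.*

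(b) *If $h$ is a positive solution, then $W_-[h]\le A$ as quadratic forms.*

(c) *If $k\in H^1(0,\infty)$ and $k(0)=0$, then $(W_+[f]k)'=W_-[f]k'$.*

*Proof.* By (3.2), the right side of (3.1) is a positive multiple of
$$\iint\big(\operatorname{Re}(e^{i\alpha}\check f)\big)^4\big(\operatorname{Re}(ie^{i\alpha}\check k)\big)^2\,dx\,d\alpha.$$
This gives (a).

For (b), consider on $(0,\infty)^6$ the positive measure
$$d\nu=(2\pi)^{-2}\,\delta\Big(\sum_{j=1}^3\xi_j-\sum_{j=1}^3\eta_j\Big)\prod_{j=1}^3h(\xi_j)h(\eta_j)\,d\xi_j\,d\eta_j .$$
Each of its six marginals has density $hN(h)=Ah^2$. Let $\int Ak^2<\infty$ and $\phi=k/h$. Expanding the square gives
$$0\le\frac16\int\Big(\sum_j\phi(\xi_j)-\sum_j\phi(\eta_j)\Big)^2d\nu=\langle(A-W_-[h])k,k\rangle .$$

Part (c) is an integration by parts. ∎

If $W$ is a bounded symmetric operator with $0\le W\le A$, then $B=1-A^{-1/2}WA^{-1/2}$ satisfies $B^2\le B$. Therefore, whenever $\int A\psi^2<\infty$,
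$$\int\frac{z^2}A\le\int z\psi,\qquad z=(A-W)\psi.\tag{3.3}$$

Lemma 6.1 below shows that positive solutions, and the solutions $g$ of the linear equations in this section, have two derivatives in $A^{-1}L^2$. Their inverse Fourier transforms are $O(\langle x\rangle^{-1})$. This justifies the computations that follow.

**Lemma 3.2.** *Let $h$ be a positive solution and $L=A-W_+[h]$. Then*
$$Lh=-4Ah,\qquad L(\xi h')=(4A-\xi A')h.\tag{3.4}$$
*If $g\in X$ and $Lg=0$, then*
$$\int Ahg=\int\xi A'hg=0,\qquad\int A'hg=h(0)g(0).\tag{3.5}$$

*Proof.* Differentiate $N(\lambda h)=\lambda^5N(h)$ and $N(h(\lambda\cdot))=\lambda^{-4}N(h)(\lambda\cdot)$ at $\lambda=1$. This gives (3.4), and the first two identities in (3.5) follow from the symmetry of $L$.

Let $F=|\check h|^4\check h$, and let $Y$ be the derivative of this expression in the direction $\check g$. The function $\overline{\check h}\,Y+\overline{\check g}\,F$ is real. Multiplying it by $x$, integrating and taking the imaginary part, we find
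$$0=\int(Ag)'h+(Ah)'g=\int A'hg-h(0)g(0).\qquad∎$$

The next definition treats kernel elements and differences of solutions together.

**Definition 3.3.** A *degenerate triple* for $A$ consists of $h,g\in X$ and $\sigma\ge0$ such that $h\pm\sigma g$ are positive solutions and
$$\|g\|=1,\qquad Ag=\overline W_+g,\qquad g(0)=0,$$
where $\overline W_\pm=\frac12\int_{-1}^1W_\pm[h+\tau\sigma g]\,d\tau$.

When $\sigma>0$, the equation for $g$ follows from those for $h\pm\sigma g$. When $\sigma=0$, it reads $Lg=0$.

For a degenerate triple, Lemma 3.1(a) and (b) give
$$0\le\overline W_-\le\tfrac12\big(W_-[h+\sigma g]+W_-[h-\sigma g]\big)\le A .$$
Lemma 3.1(c) gives $(A-\overline W_-)g'=-A'g$. Since $-\int A'gg'=\frac12\int A''g^2=\epsilon$, we conclude from (3.3) that
$$\int Ag'^2=\epsilon+\langle\overline W_-g',g'\rangle,\qquad\int\frac{A'^2}Ag^2\le\epsilon.\tag{3.6}$$

**Corollary 3.4.** *Let $A=\xi+1$. Two positive solutions with the same mass coincide, and $L$ is injective on $X$ at every positive solution.*

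*Proof.* Here $\epsilon=0$, so (3.6) shows that there is no degenerate triple. Two positive solutions with the same mass have the same value at $0$, by (2.2). If $Lg=0$, then (3.5) gives $\int hg=0$ and then $g(0)=0$. Both assertions follow. ∎

### 3.2 Two weighted estimates

**Lemma 3.5.** *Let $h\in\mathcal G_\gamma$ and $\theta(h)=\|\xi h'\|^2/M$. Then $\theta(h)\geq\frac14$, and*
$$35\,\theta(h)+19\gamma\ \le\ 35\,\theta(h)+\frac{38c}M\int\xi h'^2\ \le\ 30+\frac{81}5c^2.\tag{3.7}$$

*Proof.* From $M=-2\int\xi hh'$ we get $\theta(h)\ge\frac14$ and $M^2\le4P\int\xi h'^2$. The latter gives the first inequality in (3.7), since $c=2\gamma P/M$.

Now put $k=\xi h'$. By Lemma 3.1(c) and (3.4),
$$z:=(A-W_-[h])k'=(Lk)'-A'k=(2c\xi+4)h'+(4\xi+3c)h .$$
Integration by parts gives
$$\int zk'=\int(2-3c\xi-4\xi^2)h'^2+2M,\qquad\int zh'=\int(2c\xi+4)h'^2-2M-\tfrac32c\,h(0)^2 .$$
We apply (3.3) with $\psi=k'$, together with the pointwise bound $z^2/A\ge\frac23zh'-\frac19Ah'^2$. This yields
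$$\int(35\xi^2+38c\xi+5)h'^2\le30M+9c\,h(0)^2 .$$
Finally, $9c\,h(0)^2\le18c\|h\|\|h'\|\le5\|h'\|^2+\frac{81}5c^2M$. ∎

**Lemma 3.6.** *Let $k\in X\cap C^1([0,\infty))$ with $\xi k'\in L^2$, and put $n(k)=3\|\xi k'\|^2-\frac12\|k\|^2$. Then $n(k)\geq0$ and*
$$\int_{\mathbb R}x^2|\check k|^6dx\le\frac1{8\pi^2}\|k\|^4\,n(k).$$

*Proof.* The left side equals $(2\pi)^{-2}\|(k*k*k)'\|^2$. Let $\Delta_\xi=\{\xi_j\ge0,\ \xi_1+\xi_2+\xi_3=\xi\}$, which has area $\xi^2/2$ for the measure $d\xi_1d\xi_2$. Put $\Lambda=\xi\partial_\xi+\frac12$, and let $\Lambda_j$ be this operator in the variable $\xi_j$. Rescaling $\Delta_\xi$ to $\Delta_1$ and differentiating, we get
$$\xi\,(k*k*k)'(\xi)=\int_{\Delta_\xi}\Psi,\qquad\Psi=\big(\Lambda_1+\Lambda_2+\Lambda_3+\tfrac12\big)(k\otimes k\otimes k).$$
The Cauchy–Schwarz inequality gives $\|(k*k*k)'\|^2\le\frac12\|\Psi\|^2$.

Since $\langle\Lambda k,k\rangle=0$, the four terms of $\Psi$ are mutually orthogonal. Since also $\|\Lambda k\|^2=\|\xi k'\|^2-\frac14\|k\|^2$, we obtain $\|\Psi\|^2=\|k\|^4n(k)$. ∎

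### 3.3 Rigidity of ground states

**Proposition 3.7.** *Let $\gamma\ge0$.*

(a) *The momentum $P$ is injective on $\mathcal G_\gamma$.*

(b) *If $h\in\mathcal G_\gamma$, $g\in X$, $Lg=0$ and $\int\xi hg=0$, then $g=0$.*

*Proof.* If either assertion fails, there is a degenerate triple for $A=\xi^2+c\xi+1$ such that
$$h\pm\sigma g\in\mathcal G_\gamma,\qquad\langle h,g\rangle=0 .$$
Indeed, two elements of $\mathcal G_\gamma$ with the same momentum have the same mass, the same $c$ and, by (2.2), the same value at $0$. We write them as $h\pm\sigma g$. In case (b), (3.5) gives $\int(c\xi+2)hg=0$. Hence $\int hg=0$ and $g(0)=0$, and we take $\sigma=0$.

We show that no such triple exists. Below, $M$ denotes the common mass of $h\pm\sigma g$.

*Step 1: a lower bound on $\|g'\|$.* Since $A'^2=4A-(4-c^2)$, the inequality in (3.6) reads $(4-c^2)\int g^2/A\ge3$. As $\int g^2/A<1$, it follows that
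$$c<1,\qquad a:=\int\frac{g^2}{1+\xi^2}\ge\frac3{4-c^2}.\tag{3.8}$$
The positive function $\phi=\xi(1+\xi^2)^{-5/2}$ satisfies
$$-\frac{\phi''}{\phi}=\frac{35}{(1+\xi^2)^2}-\frac{20}{1+\xi^2}.$$
For $f\in C_c^\infty(0,\infty)$, we have $\int\big(f'^2+\frac{\phi''}\phi f^2\big)=\int\phi^2\big((f/\phi)'\big)^2\ge0$. By density this inequality holds for $g\in H^1_0(0,\infty)$. Jensen's inequality then gives
$$\|g'\|^2\ge35a^2-20a.\tag{3.9}$$

*Step 2: the range of the parameters.* Since $c<1$ and $\theta\ge\frac14$, (3.7) gives $\gamma<2$. Let $f$ be either of $h\pm\sigma g$, and let $s$ be its ratio $P^2/(KM)\le1$. By (2.4) and $J(2)=8\pi^2/3$,
$$\frac{1+\gamma s}{1+2s}=\frac{I_\gamma(f)}{I_2(f)}\le\frac{2+\gamma}4 .$$
This means $(2-\gamma)(1-2s)\le0$, so $s\ge\frac12$. By (2.3), $c^2=4\gamma^2/(\gamma+2/s)$, and therefore
$$\frac{4\gamma^2}{4+\gamma}\le c^2\le\frac{4\gamma^2}{2+\gamma}.\tag{3.10}$$
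The first inequality and $c<1$ give $\gamma\le\frac65$. We also have $c^2\le\frac65\gamma$. This follows from the second inequality if $\gamma\le\frac56$, and from $c<1$ otherwise. Hence (3.7) gives $35\,\theta(f)\le30+\frac{11}{30}$. In particular $\theta(f)\le\frac78$, that is,
$$n(h\pm\sigma g)\le\tfrac{17}8M.\tag{3.11}$$

*Step 3: an upper bound on $\|g'\|$.* Put $\varphi(r)=\int x^2|\check h+r\check g|^6dx$, and write its even part as $\Phi(r^2)$. By (3.2), $\Phi$ is a polynomial with nonnegative coefficients. Because $g(0)=0$, the inverse Fourier transform of $g'$ is $-ix\check g$. Thus (3.1) and the convexity of $\Phi$ give, for every $t>0$,
$$\langle\overline W_-g',g'\rangle=\frac1{12}\int_{-1}^1\varphi''(\tau\sigma)\,d\tau=\frac13\Phi'(\sigma^2)\le\frac{\Phi(\sigma^2+tM)}{3tM}.$$
Let $r^2=\sigma^2+tM$. Orthogonality gives $\|h\pm rg\|^2=(1+t)M$. Since $n$ is a quadratic form, (3.11) gives
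$$\tfrac12\big(n(h+rg)+n(h-rg)\big)\le M\big(\tfrac{17}8+t\,n(g)\big).$$
By Lemma 3.6 and (2.4),
$$\langle\overline W_-g',g'\rangle\le\frac{(2+\gamma)(1+t)^2}4\Big(\frac{17}{24t}+\|\xi g'\|^2-\frac16\Big).$$
The last factor is positive, and $A\ge1+\xi^2$. The identity in (3.6) therefore yields
$$\|g'\|^2\le\frac56+\frac{17}{24t}\qquad\text{whenever}\quad(2+\gamma)(1+t)^2\le4.\tag{3.12}$$

*Step 4: conclusion.* Suppose $\gamma\le\frac34$. Taking $t=\frac15$ in (3.12) gives $\|g'\|^2\le\frac{70}{16}$. But $a\ge\frac34$, so (3.9) gives $\|g'\|^2\ge\frac{75}{16}$, a contradiction.

Suppose $\frac34\le\gamma\le\frac65$. Taking $t=\frac19$ gives $\|g'\|^2\le\frac{173}{24}<7.3$. By (3.10), $c^2\ge\frac9{19}$, so (3.8) gives $a\ge\frac{57}{67}>\frac56$. Then (3.9) gives $\|g'\|^2\ge\frac{275}{36}>7.6$, again a contradiction. ∎

## 4 Proof of Theorem 1.3

By Lemma 2.3, it suffices to study the compact sets $\mathcal G_\gamma$. On $\mathcal G_\gamma$, the ratio $P^2/(KM)$ determines $P$, by (2.3). So part (i) follows from Proposition 3.7(a).

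### 4.1 Finiteness of $\mathcal G_\gamma$

Consider the real analytic map
$$\mathcal F:X\times(-2,\infty)\to X,\qquad\mathcal F(h,c)=h-\frac{N(h)}{\xi^2+c\xi+1}.$$
Let $h\in\mathcal G_\gamma$, with speed $c$. Multiplication by a continuous function vanishing at infinity is compact from $H^1$ to $L^2$. Hence $A^{-1}W_+[h]$ is compact on $X$, and $\partial_h\mathcal F=A^{-1}L$ is Fredholm of index zero.

By Proposition 3.7(b), its kernel is either trivial or spanned by a function $g$ with $\int\xi hg\ne0$. In the second case its range is $\{f:\int Afg=0\}$, which does not contain $\partial_c\mathcal F=\xi h/A$. In both cases $d\mathcal F$ is onto, with a one-dimensional kernel. So near $(h,c)$, the zero set of $\mathcal F$ is a real analytic arc.

On this arc, define the analytic function $\Gamma=cM/(2P)$. By (2.1),
$$S=3(K+\Gamma P^2/M),\qquad M=2K+\Gamma P^2/M .$$
Thus each point of the arc is a critical point of $I_\Gamma$, with $3I_\Gamma=M^2$. Differentiating along the arc, we obtain
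$$d(M^2)=\frac{3P^2M}S\,d\Gamma=\frac{2P^2M^2}{M^2+\Gamma P^2}\,d\Gamma.\tag{4.1}$$

If $\Gamma$ is constant on the arc, then so is $M$, and the arc consists of ground states with $\omega=1$. Their Fourier transforms are real, continuous and, by Lemma 2.3, nowhere zero. Being close to $h$, they are positive. Hence the arc lies in $\mathcal G_\gamma$. Conversely, if $h$ is not isolated in $\mathcal G_\gamma$, then $\Gamma$ is constant by analyticity.

Let $Z$ be the compact set of non-isolated points of $\mathcal G_\gamma$. Suppose that it is nonempty, and choose $h\in Z$ with maximal momentum. The arc through $h$ lies in $Z$. By Proposition 3.7(a), $P$ is injective on this arc, so it is strictly monotone and has no interior maximum. This contradiction shows that $Z$ is empty, which proves (ii). It also shows that $\Gamma$ is nonconstant on each of the arcs.

### 4.2 Bounded values of $\gamma$

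Let $\Sigma$ be the set of $\gamma\geq0$ for which $\mathcal G_\gamma$ has at least two elements. We first show that $\Sigma$ has no finite accumulation point.

Suppose that $\gamma_n\in\Sigma$, $\gamma_n\ne\gamma_*$ and $\gamma_n\to\gamma_*$. Choose distinct $h_{n,1},h_{n,2}\in\mathcal G_{\gamma_n}$. By Lemma 2.3, we may assume that all $\gamma_n$ lie on one side of $\gamma_*$, and that each sequence $h_{n,j}$ converges to a point of $\mathcal G_{\gamma_*}$ along a fixed half of the arc through that point.

Since $\Gamma$ is analytic and nonconstant, there is an integer $q\geq1$ such that both half-arcs are parametrized by $r=|\Gamma-\gamma_*|^{1/q}$, analytically up to $r=0$. Their masses agree along a sequence $r_n\to0$, hence identically. The coefficient of $d\Gamma$ in (4.1) is strictly increasing in $P$, so their momenta also agree. Thus $P(h_{n,1})=P(h_{n,2})$ for large $n$, contrary to Proposition 3.7(a).

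### 4.3 The Szegő limit $\gamma\to\infty$

It remains to prove that $\Sigma$ is bounded. Let $h\in\mathcal G_\gamma$ with $\gamma$ large. By (3.7), $c^2\gtrsim\gamma$. The function $k(\xi)=c^{-1}h(\xi/c)$ is a positive solution for $A_\epsilon=\epsilon\xi^2+\xi+1$, with $\epsilon=c^{-2}$. It satisfies $M(k)=M(h)/c$ and $P(k)=P(h)$. By (2.1), (2.3) and (2.4),
$$4\epsilon K(k)+P(k)=2M(k)\lesssim1,\qquad\epsilon=\frac{M(k)}{2\gamma P(k)},\qquad\frac{J(\gamma)}\gamma=\frac23M(k)P(k).\tag{4.2}$$

In particular, $\check k$ is bounded in $H^{1/2}$, so $N(k)$ is bounded in $L^2\cap L^\infty$. The equation then shows that $k$ is bounded in $X\cap L^\infty$. Using it once more shows that $\xi k$ is bounded in $X$. Moreover, (3.7) gives $\int\xi k'^2=c^{-2}\int\xi h'^2\lesssim1$. The functions $k$ therefore form a relatively compact subset of $X$. They stay away from $0$, because $M+P\le S\lesssim(M+P)^3$.

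Every limit point as $\gamma\to\infty$ is a positive solution for $A_0=\xi+1$, with $P=2M$. The function $J(\gamma)/\gamma$ is decreasing, so it has a limit. By (4.2), all limit points have the same mass. By Corollary 3.4 there is only one limit point $k_\infty$, and the Fredholm operator $1-A_0^{-1}W_+[k_\infty]$ is invertible on $X$.

Now let $h_1,h_2\in\mathcal G_\gamma$, with corresponding pairs $(k_j,\epsilon_j)$, and put $W=\int_0^1W_+[\tau k_1+(1-\tau)k_2]\,d\tau$. Then
$$(1-A_{\epsilon_1}^{-1}W)(k_1-k_2)=(\epsilon_2-\epsilon_1)A_{\epsilon_1}^{-1}\xi^2k_2 .$$
Since $A_\epsilon^{-1}\to A_0^{-1}$ uniformly, the operator on the left converges in norm to $1-A_0^{-1}W_+[k_\infty]$ as $\gamma\to\infty$. Using the bound on $\xi k_2$ and then (4.2), we get for large $\gamma$
$$\|k_1-k_2\|_X\le C|\epsilon_1-\epsilon_2|\le\frac{C'}\gamma\|k_1-k_2\|_X .$$
Hence $k_1=k_2$ and $\epsilon_1=\epsilon_2$, so $h_1=h_2$. Thus $\Sigma$ is bounded, and it is finite by Section 4.2. This proves (iii). ∎

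## 5 Orbital stability and the mass threshold

### 5.1 Proof of Theorem 1.2

We first prove that $\mathcal M(Q)$ is stable for every $\gamma>-1$ and every ground state $Q$. All elements of $\mathcal M(Q)$ have the same $M$ and $P$, and they satisfy $2E+\gamma P^2/M=0$. Since $S\lesssim P^2M$, they form a bounded subset of $H^1$.

Let $u_n$ be solutions with $\operatorname{dist}_{H^1}(u_n(0),\mathcal M(Q))\to0$. Let $t_n\in\mathbb R$, and put $f_n=u_n(t_n)$. By the conservation laws,
$$M(f_n)\to M(Q),\qquad P(f_n)\to P(Q),\qquad K(f_n)+\gamma\frac{P(f_n)^2}{M(f_n)}=\frac13S(f_n)+o(1).$$
The inequalities $S\lesssim P^2M$ and $K+\gamma P^2/M\ge(1+\gamma)P^2/M$ show that $S(f_n)$ is bounded above and away from zero. Therefore $I_\gamma(f_n)\to M(Q)^2/3=J(\gamma)$. By Lemma 2.1, a subsequence converges, after translations, to an element of $\mathcal M(Q)$. This proves that $\mathcal M(Q)$ is stable.

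Now let $\gamma\ge0$. Within an equivalence class, the values of $M$ and $P$ fix both scaling parameters. By Theorem 1.3(i) and (ii), $\mathcal M(Q)$ is thus a finite union of orbits, on which $K$ takes distinct values. These orbits are at positive distance from one another in $H^1$. A solution is continuous in time, so if it starts sufficiently near the orbit of $Q$, it stays near that orbit. ∎

### 5.2 Proof of Theorem 1.4 and Corollary 1.5

Weinstein's inequality [12] states that $S\le3KM^2/M(R)^2$ on $H^1(\mathbb R)\setminus\{0\}$, with equality exactly for the functions equivalent to $R$. As in Banica [2], we apply it to $e^{-ibx}f$ and optimize in $b$. This gives
$$S\le3\Big(K-\frac{P^2}M\Big)\frac{M^2}{M(R)^2}.\tag{5.1}$$
The inequality is strict on $H^1_+\setminus\{0\}$. Indeed, an optimizer decays exponentially, so its Fourier transform is analytic and cannot vanish on a half-line.

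Let $Q\neq0$ solve (1.2) for some $\omega,c\in\mathbb R$. By (2.1), $cP=\frac23S-2K$ and $\omega M=K+S/3>0$. Then (2.2) gives $2P+cM\ge0$. Consequently
$$\tfrac23S=2K+cP\ge2\big(K-P^2/M\big).$$
Together with the strict form of (5.1), this gives $M(Q)>M(R)$.

Conversely, ground states exist for every $\gamma>-1$, by Lemma 2.1. The function $J$ is concave, hence continuous. It is strictly increasing because the infimum is attained, and it tends to infinity because $S\lesssim P^2M$. By (5.1), $3J>M(R)^2$.

Let $\varphi$ be close to $R$ in $H^1$, with $\hat\varphi$ even and compactly supported. For large $b$, the function $f=e^{ibx}\varphi$ lies in $H^1_+$, and
$$\lim_{\gamma\to-1}I_\gamma(f)=\frac{K(\varphi)M(\varphi)^2}{S(\varphi)}.$$
Hence $3J(\gamma)\to M(R)^2$ as $\gamma\to-1$. So $\gamma\mapsto\sqrt{3J(\gamma)}$ is a bijection from $(-1,\infty)$ onto $(M(R),\infty)$. The stability of $\mathcal M(Q)$ was proved in Section 5.1, and Theorem 1.4 follows.

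Finally, let $u$ be a traveling wave. The dispersive estimate and a density argument give $\langle e^{it\partial_x^2}f,u(t)\rangle\to0$ as $|t|\to\infty$, for every $f\in L^2$. Since $u$ has constant nonzero mass, it scatters in neither time direction. Corollary 1.5 follows. ∎

## 6 Appendices

### 6.1 Decay and regularity

**Lemma 6.1.** *Let $A$ be as in Section 2, and let $h_1,h_2$ be positive solutions, possibly equal. Let $g\in X$ solve $Ag=\int_0^1W_+[\tau h_1+(1-\tau)h_2]\,g\,d\tau$. Then each $k\in\{h_1,h_2,g\}$ satisfies $|\check k(x)|\lesssim\langle x\rangle^{-1}$ and $Ak,\,Ak',\,Ak''\in L^2(0,\infty)$.*

*Proof.* Put $u=\check k$. Its equation has the form $u=G*Y$, where $\hat G$ is a constant multiple of $\mathbf 1_{\xi>0}/A$ and
$$|Y|\le V|u|,\qquad V=5\big(|\check h_1|^4+|\check h_2|^4\big)\in L^1\cap L^\infty .$$
Since $\hat G$ is square integrable and of bounded variation, $G\in L^2$ and $|G(x)|\lesssim|x|^{-1}$. Thus $\langle x\rangle G\in L^2+L^\infty$.

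The weights $w_r=\min\{\langle x\rangle,r\}$ satisfy $w_r(x)\le2\langle x-y\rangle w_r(y)$. Hence, for every $\ell>0$ and uniformly in $r$,
$$\|w_ru\|_{L^\infty}\le C\|w_rVu\|_{L^1\cap L^2}\le C_\ell+C\|V\mathbf 1_{|x|>\ell}\|_{L^1\cap L^2}\|w_ru\|_{L^\infty}.$$
For large $\ell$ the last term can be absorbed. Letting $r\to\infty$ gives the decay.

It follows that $|Y|\lesssim\langle x\rangle^{-5}$, so $\hat Y\in H^2(\mathbb R)$. Since $k=\hat Y/A$ on $[0,\infty)$, and $A'/A$ and $A''/A$ are bounded, the remaining assertions follow. ∎

### 6.2 Open problems

Three questions are not settled here.

1. Is $\Sigma$ empty? We know from [11] that $2\notin\Sigma$. By Theorem 1.3(i), the question is whether the single number $P^2/(KM)$ is the same for all minimizers of $I_\gamma$.
2. Are individual ground states orbitally stable for $-1<\gamma<0$? In that range we have proved only the stability of $\mathcal M(Q)$.
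3. Is $\rho_*=\|R\|_{L^2}$? By Theorem 1.4, a non-scattering solution of smaller mass could not be a traveling wave in $H^1_+$.
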